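\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\fe}{\hat f_{\mathrm e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Recurrence times of Markov chains: arbitrary moments, pairs of moments, and reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Aurzada, D\"oring, Ortgiese and Scheutzow (2011) determined the non-decreasing functions $f$ for which all states of an irreducible Markov chain have a finite $f$-moment of the return time as soon as one state does. We solve this problem with no assumption on $f$. More generally, we characterize all pairs $(f,g)$ such that a finite $f$-moment at one state forces finite $g$-moments of all return times, or of all hitting times. We also characterize these pairs for reversible chains, where the answer is different: a non-decreasing $f$ has the above property if and only if its generating function is finite on $[0,1)$ and has a Lipschitz reciprocal there.
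\end{abstract}

\section{Introduction}

Positive recurrence is a class property of Markov chains \cite{K36}. Writing $T_{ij}$ for the first time $n\ge1$ at which a chain started in $i$ is in $j$, this says that $\E f(T_{ii})$ is finite for all states or for none when $f(n)=n$. The same holds for integer powers \cite{HR53} and for all positive powers \cite{C54}, and Chung \cite[p.~70]{C67} asked which feature of the powers is responsible. Aurzada, D\"oring, Ortgiese and Scheutzow \cite[Theorem 1.1]{ADOS} gave the answer among non-decreasing functions tending to infinity: $f$ has to be submultiplicative up to a constant and of subexponential growth. To our knowledge, this is the most general result on the question so far.

Both conditions are familiar in other contexts. Submultiplicative functions govern the moments of infinitely divisible laws \cite[Theorem 25.3]{Sato}, and subexponential growth is the Gelfand--Raikov--Shilov condition in the weighted form of Wiener's lemma \cite{GRS,G06}.

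The theorem of \cite{ADOS} leaves three questions open. What happens if $f$ is not monotone? If $f$ fails the criterion, which moments are still inherited by the other states? And does the criterion change for reversible chains, given that the counterexamples in \cite{ADOS} run along one-way cycles? We answer all three.

Throughout, chains are irreducible, in discrete time, and have a finite or countable state space. We allow transience and put $\E f(T):=\sum_{n\in\N}f(n)\P(T=n)$. All our counterexamples are recurrent, so nothing changes if only recurrent chains are admitted. A \emph{weight} is any function $f:\N\to[1,\infty)$, extended by $f(0):=1$. This is no restriction, because a real function $f$ and the weight $1+|f|$ are integrable for the same laws. We write $f\lesssim g$ if $f/g$ is bounded. A weight $h$ is \emph{subexponential} if $\frac1n\log h(n)\to0$, and \emph{admissible} if in addition $h(x+y)\le h(x)h(y)$ for all $x,y$.

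We use two-function versions of the classes studied in \cite{C54,ADOS}. Let $\cG_2$ be the set of pairs of weights $(f,g)$ such that, in every chain, $\E f(T_{ii})<\infty$ for some $i$ implies $\E g(T_{jj})<\infty$ for all $j$. Let $\cH_2$ be the set of pairs such that, in every chain, $\E f(T_{ij})+\E f(T_{ji})<\infty$ for some $i,j$ (possibly equal) implies $\E g(T_{k\ell})<\infty$ for all $k,\ell$. Clearly $\cH_2\subseteq\cG_2$. We write $f\in\cG$ if $(f,f)\in\cG_2$, and $f\in\cH$ if $(f,f)\in\cH_2$.

\begin{theorem}\label{thm:one}
For every weight $f$, the following are equivalent:
\begin{itemize}
\item[(a)] $f\in\cH$;
\item[(b)] $f\in\cG$;
\item[(c)] there is $K\ge1$ such that
\begin{itemize}
\item[(i)] $f(x+y)\le Kf(x)f(y)$ for all $x,y\in\N$,
\item[(ii)] $f$ is subexponential,
\item[(iii)] $f(n)\le Kf(n+1)$ for all $n\in\N$.
\end{itemize}
\end{itemize}
\end{theorem}

For non-decreasing $f$, condition (iii) is void and we recover the theorem of \cite{ADOS}. In general, (iii) does not follow from (i) and (ii), and $\cG$ contains unbounded weights that return to a fixed value infinitely often (Example~\ref{ex:one}).

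Theorem~\ref{thm:one} will be deduced from a classification of all pairs. It involves the following conditions, the first of which depends on an integer $s\ge0$.
\begin{itemize}
\item[(S$_s$)] There is an admissible $h$ with $h\lesssim f$ and $g\lesssim h(\cdot+s)$.
\item[(D)] For all integers $s\ge2$ and $p\ge1$ there is $\varepsilon>0$ such that
\[
\sup_{m\ge1,\ t\ge0}\ e^{-\varepsilon t}\;\E\,\frac{f(s+pt+X_1+\dots+X_m)}{g(X_1)\cdots g(X_m)}\ \ge\ \varepsilon
\]
for all i.i.d.\ $X_1,X_2,\dots$ with values in a finite subset of $p\N$. Here $m$ and $t$ are integers.
\end{itemize}

\begin{theorem}\label{thm:two}
Let $f$ and $g$ be weights.
\begin{itemize}
\item[(1)] $(f,g)\in\cH_2$ if and only if {\rm(S$_s$)} holds for every $s\ge0$.
\item[(2)] $(f,g)\in\cG_2$ if and only if {\rm(S$_0$)} and {\rm(D)} hold.
\item[(3)] If $f$ or $g$ satisfies (iii), for instance if one of them is non-decreasing, then
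\[
(f,g)\in\cH_2\iff(f,g)\in\cG_2\iff g\lesssim h\lesssim f\ \text{ for some }h\in\cG .
\]
\end{itemize}
\end{theorem}

By (3), a monotone moment is inherited only when this is explained by an intermediate function from $\cG$. Condition (D) is less explicit than the others, but it is needed only when both weights violate (iii). In that case (3) can fail, and in fact $\cG_2\ne\cH_2$ (Example~\ref{ex:two}).

A chain is \emph{reversible} if $\pi_xp_{xy}=\pi_yp_{yx}$ for some positive, not necessarily summable, $\pi$. For $x\in[0,1)$ put
\[
\hat f(x):=\sum_{n\ge0}f(n)x^n,\qquad \fe(x):=\sum_{n\ge0}f(2n)x^{2n}.
\]
Since $\fe(x)\ge1/(2(1-x))$, the argument of $\hat g$ in \eqref{eq:R} below is less than $1$.

\begin{theorem}\label{thm:rev}
For all weights $f$ and $g$, the following are equivalent:
\begin{itemize}
\item[(a)] in every reversible chain, $\E f(T_{ii})<\infty$ for some $i$ implies $\E g(T_{k\ell})<\infty$ for all $k,\ell$;
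\item[(b)] in every recurrent birth-and-death chain on $\N_0$ or on $\{0,\dots,N\}$, $N\ge1$, $\E f(T_{11})<\infty$ implies $\E g(T_{00})<\infty$;
\item[(c)] $\hat g$ is finite on $[0,1)$, and there is $K\ge4$ such that
\begin{equation}\label{eq:R}
\hat g\Big(x+\frac1{K\fe(x)}\Big)\le K\fe(x)\qquad\text{whenever }\fe(x)<\infty .
\end{equation}
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
The statements of Theorem~\ref{thm:rev} hold for $g=f$ if and only if, on $[0,1)$, $\hat f$ is finite, $\hat f\lesssim\fe$, and $1/\hat f$ is Lipschitz. For non-decreasing $f$, the second condition follows from the first.
\end{corollary}

The resulting class is strictly larger than $\cG$. It contains every non-decreasing weight that lies between $\log n$ and a power of $n$, however irregular, and the lower bound $\log n$ is sharp (Example~\ref{ex:rev}).

In Section~\ref{sec:suff} we show that the conditions in Theorems~\ref{thm:one} and~\ref{thm:two} are sufficient, and in Section~\ref{sec:nec} that they are necessary. Sections~\ref{sec:revsuff} and~\ref{sec:revnec} contain the implications $(c)\Rightarrow(a)$ and $(b)\Rightarrow(c)$ of Theorem~\ref{thm:rev}. Its remaining implication $(a)\Rightarrow(b)$ holds because birth-and-death chains are reversible.

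\section{Proof of sufficiency in Theorems \ref{thm:one} and \ref{thm:two}}\label{sec:suff}

We begin with some notation. Measures are non-negative and live on $\N_0$ unless stated otherwise, and $\delta_n$ is the unit mass at $n$. We write
\[
|a|:=\sum_na(n),\qquad\|a\|_f:=\sum_nf(n)a(n),\qquad R(a):=\sum_{m\ge0}a^{*m}.
\]
Thus $|a|\le\|a\|_f$, and $\|a*b\|_h\le\|a\|_h\|b\|_h$ for admissible $h$. Sorting the terms of $R(a+b)$ by the number of factors $b$ gives
\begin{equation}\label{eq:res}
R(a+b)=\sum_{m\ge0}R(a)^{*(m+1)}*b^{*m}.
\end{equation}
Let $F_{ij}(n):=\P(T_{ij}=n)$. For fixed $i\ne j$ and $x,y\in\{i,j\}$, let $a_{xy}(n)$ be the probability that, starting from $x$, the first visit to $\{i,j\}$ after time $0$ occurs at time $n$ and in $y$. By irreducibility, $a_{ij}$ and $a_{ji}$ are non-zero, so $|a_{ii}|,|a_{jj}|<1$. The usual decomposition into excursions reads
\begin{equation}\label{eq:dec}
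F_{ij}=R(a_{ii})*a_{ij},\qquad F_{ii}=a_{ii}+a_{ij}*R(a_{jj})*a_{ji},
\end{equation}
and likewise with $i$ and $j$ exchanged.

Stochastic domination is of no use for non-monotone weights. The first lemma replaces it by a pointwise bound.

\begin{lemma}\label{lem:dom}
Fix states $i,j,k,\ell$. Let $F:=F_{ii}$ if $i=j$, and $F:=F_{ij}*F_{ji}$ otherwise. There are a measure $b\le F$ with $|b|<1$, an integer $s\ge0$ and $C<\infty$ such that
\[
F_{k\ell}(n)\le C\,R(b)(n+s)\qquad\text{for all }n\in\N .
\]
If $i=j$, one can take $b=(F_{ii}+a)/2$, where $a(n)$ is the probability of a first return to $i$ at time $n$ with no visit to $\ell$ at times $1,\dots,n$.
\end{lemma}

\begin{proof}
We only consider paths of positive probability. A \emph{cycle} is a path from $i$ that ends at the first return to $i$ if $i=j$, and at the first visit to $i$ after the first visit to $j$ if $i\ne j$. The cycles of length $n$ have total probability $F(n)$. Call a cycle \emph{marked} if one of its steps ends in $\ell$. Let $a(n)$ be the total probability of the unmarked cycles of length $n$, and put $b:=(F+a)/2$. Then $R(b)(n)$ is the sum, over all sequences of cycles of total length $n$, of the probability of the sequence times $2^{-\#\{\text{marked cycles}\}}$.

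Fix paths $\alpha$ from $i$ to $k$ and $\beta$ from $\ell$ to $i$, and let $s$ be the sum of their lengths. If $i\ne j$, choose $\beta$ to end with a path from $j$ to $i$ that meets $i$ only in its last step. Let $\gamma$ be a path contributing to $F_{k\ell}(n)$. The concatenation $\alpha\gamma\beta$ splits into complete cycles. At least one and at most $s+1$ of them are marked, because exactly one step of $\gamma$ ends in $\ell$. In particular, marked cycles exist, so $|b|<|F|\le1$. Summing over $\gamma$ gives
\[
2^{-(s+1)}\,\P(\alpha)\,F_{k\ell}(n)\,\P(\beta)\le R(b)(n+s).\qedhere
\]
\end{proof}

The next lemma is a known special case of the weighted Wiener lemma \cite{GRS}. For monotone $h$ it is also the core of \cite[Lemma 2.2]{ADOS}. We include the short proof.

\begin{lemma}\label{lem:grs}
If $h$ is admissible, $\|b\|_h<\infty$ and $|b|<1$, then $\|R(b)\|_h<\infty$.
\end{lemma}

\begin{proof}
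Let $\varepsilon:=(1-|b|)/3$. Write $b=b'+b''$, where $b'$ is supported in some interval $[0,A]$ and $\|b''\|_h\le\varepsilon$. As $h$ is subexponential, there is $C$ with
\[
\|(b')^{*r}\|_h\le|b|^r\max_{n\le Ar}h(n)\le C(|b|+\varepsilon)^r\qquad(r\ge0).
\]
The binomial formula gives $\|b^{*m}\|_h\le C(|b|+2\varepsilon)^m$, which is summable.
\end{proof}

Condition (D) serves to control the term $a_{jj}$ in $F_{jj}$. Putting $u(x):=\P(X_1=x)/g(x)$, we can restate its inequality as
\begin{equation}\label{eq:D}
\sup_{m\ge1,\,t\ge0}e^{-\varepsilon t}\,\|\delta_{s+pt}*u^{*m}\|_f\ge\varepsilon
\end{equation}
for all finitely supported measures $u$ on $p\N$ with $\|u\|_g=1$.

\begin{lemma}\label{lem:Dsuff}
Assume that $g$ is subexponential and that {\rm(D)} holds. If $d$ is a measure on $\N$ and $\|\delta_s*R(d)\|_f<\infty$ for some $s\ge2$, then $\|d\|_g<\infty$.
\end{lemma}

\begin{proof}
Suppose that $\|d\|_g=\infty$. Let $p$ be the greatest common divisor of the support of $d$, and let $v(t):=R(d/2)(pt)$. Then $v(t+t')\ge v(t)v(t')$, and there is $t_0$ such that $v(t)>0$ for all $t\ge t_0$. Let $\varepsilon$ be the constant that (D) provides for $s+pt_0$ and $p$.

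There is $r\ge1$ with $v(r)\ge d(pr)/2\ge e^{-\varepsilon r}$, since otherwise $\|d\|_g$ would be finite. Dividing $t$ by $r$ with remainder, we find $c>0$ with $v(t_0+t)\ge ce^{-\varepsilon t}$ for all $t\ge0$.

For every $N$ there is a finitely supported $u\le d/2$ on $[N,\infty)$ with $\|u\|_g=1$. By \eqref{eq:res}, for all $m\ge1$ and $t\ge0$,
\[
R(d)\ge R(d/2)*u^{*m}\ge ce^{-\varepsilon t}\,\delta_{pt_0+pt}*u^{*m}.
\]
The last measure is supported in $[N,\infty)$. Hence \eqref{eq:D} gives
\[
c\varepsilon\le\sum_{n\ge N}f(s+n)R(d)(n).
\]
The right-hand side tends to $0$ as $N\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:two}(1) and (2)]
For (1), let $\E f(T_{ij})$ and $\E f(T_{ji})$ be finite and fix $k,\ell$. Take $F$, $b$ and $s$ from Lemma~\ref{lem:dom}, and then $h$ from (S$_s$). Since $h\lesssim f$ and $h$ is admissible, $\|b\|_h\le\|F\|_h<\infty$. By Lemma~\ref{lem:grs},
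\[
\E g(T_{k\ell})\le C'\sum_nh(n+s)R(b)(n+s)\le C'\|R(b)\|_h<\infty .
\]

For (2), let $\E f(T_{ii})<\infty$ and take $h$ from (S$_0$). Since $g\lesssim h\lesssim f$, the weight $g$ is subexponential and $\E g(T_{ii})<\infty$. Let $j\ne i$. By \eqref{eq:dec}, both $a_{ii}$ and $a_{ij}*a_{ji}$ are bounded by $F_{ii}$, so they have finite $h$-norm. By Lemma~\ref{lem:grs}, so does
\[
F_{jj}-a_{jj}=a_{ij}*a_{ji}*R(a_{ii}).
\]
Now pick $s\ge2$ in the support of $a_{ij}*a_{ji}$. Then $\delta_s*R(a_{jj})$ is bounded by a multiple of $F_{ii}$, and Lemma~\ref{lem:Dsuff} gives $\|a_{jj}\|_g<\infty$. Thus $\E g(T_{jj})<\infty$.
\end{proof}

\begin{proof}[Proof of $(c)\Rightarrow(a)$ in Theorem~\ref{thm:one}]
The weight $h:=Kf$ is admissible, and $f(n)\le K^sf(n+s)$. So $(f,f)$ satisfies (S$_s$) for every $s$.
\end{proof}

\section{Proof of necessity in Theorems \ref{thm:one} and \ref{thm:two}}\label{sec:nec}

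Any four measures $a_{ii},a_{ij},a_{ji},a_{jj}$ on $\N$ with
\[
|a_{ii}|+|a_{ij}|=|a_{ji}|+|a_{jj}|=1,\qquad a_{ij}\ne0,\quad a_{ji}\ne0,
\]
belong to some irreducible recurrent chain. Indeed, whenever $a_{xy}(n)>0$, join $x$ to $y$ by a separate path of length $n$, which is entered with probability $a_{xy}(n)$ and then followed deterministically. This is the kind of construction used in \cite{YK39} and \cite[Lemma 3.1]{ADOS}.

Our first lemma produces the intermediate function. The point is that finiteness of a monotone functional already forces a uniform bound, and this controls sums of any number of terms at once.

\begin{lemma}\label{lem:sand}
Let $s\ge1$. Suppose that $\|u*R(a)\|_g<\infty$ for all measures $a$ on $\N$ and $u$ on $\{s+1,s+2,\dots\}$ with $\|a\|_f,\|u\|_f<\infty$ and $|a|<1$. Then $(f,g)$ satisfies {\rm(S$_0$)}.
\end{lemma}

\begin{proof}
Taking $u=\delta_{s+1}$ and $a=q\delta_1$ for all $q<1$ shows that $g$ is subexponential.

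Let $a^{>s}$ be the restriction of $a$ to $(s,\infty)$, and put $\Psi(a):=\|a^{>s}*R(a)\|_g$. This functional is non-decreasing in $a$ and finite when $\|a\|_f<1$. We claim that there are $r\in(0,1)$ and $M\ge1$ with
\begin{equation}\label{eq:unif}
\Psi(a)\le M\qquad\text{whenever }\|a\|_f\le r .
\end{equation}
Otherwise there are $a_m$, $m\ge1$, with $\|a_m\|_f\le2^{-m-1}$ and $\Psi(a_m)\ge m$. Their sum has $f$-norm at most $1/2$, while $\Psi$ is infinite there.

Given $x_1,\dots,x_m\in\N$ with $x_1>s$, apply \eqref{eq:unif} to $a=\frac rm\sum_{q=1}^m\delta_{x_q}/f(x_q)$. In $a^{>s}*a^{*(m-1)}$, keep the $(m-1)!$ terms that use the index $1$ in the first factor and each other index once. This gives
\[
M\ge(m-1)!\Big(\frac rm\Big)^m\frac{g(x_1+\dots+x_m)}{f(x_1)\cdots f(x_m)}\ge\Big(\frac r{2e}\Big)^m\frac{g(x_1+\dots+x_m)}{f(x_1)\cdots f(x_m)} .
\]
If instead all $x_q$ are at most $s$, then $g(x_1+\dots+x_m)\le Ce^{sm}$. Hence there is $K\ge1$ such that
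\[
g(n)\le h_0(n):=\min\Big\{\prod_{q=1}^mKf(x_q):\ m\ge1,\ x_q\in\N,\ x_1+\dots+x_m=n\Big\}
\]
for all $n\in\N$. The weight $h_0$ is submultiplicative, and $h_0\le Kf$. By Fekete's lemma, $\frac1n\log h_0(n)$ converges to its infimum $\gamma\ge0$. If $\gamma=0$, we take $h=h_0$.

If $\gamma>0$, then $Kf(n)\ge e^{\gamma n}$. In this case put
\[
h(n):=\inf_{\varepsilon>0}C_\varepsilon e^{\varepsilon n},\qquad C_\varepsilon:=\sup_{m\ge0}g(m)e^{-\varepsilon m}\in[1,\infty).
\]
Then $h$ is subexponential and $g(n)\le h(n)\le C_\gamma e^{\gamma n}\le C_\gamma Kf(n)$. The same formula defines a non-negative concave function $\log h$ on $[0,\infty)$, and such a function is subadditive. So $h$ is admissible.
\end{proof}

The second lemma is the converse of Lemma~\ref{lem:Dsuff}.

\begin{lemma}\label{lem:Dnec}
If {\rm(D)} fails, there are $s\ge2$ and a measure $d$ on $\N$ with $|d|<1$, $\|\delta_s*R(d)\|_f<\infty$ and $\|d\|_g=\infty$.
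\end{lemma}

\begin{proof}
Let (D) fail for $s$ and $p$. We construct finitely supported measures $0=d_0\le d_1\le\cdots$ on $p\N$ with $|d_r|\le(1-2^{-r})/4$.

Given $d_{r-1}$, choose $\eta>0$ with $\sum_td_{r-1}(pt)e^{2\eta t}\le1/2$, and put $Q:=R(d_{r-1})$. Then $\sum_tQ(pt)e^{2\eta t}\le2$, so
\[
Q^{*(m+1)}(pt)\le2^{m+1}e^{-2\eta t}\qquad(m,t\ge0).
\]
Let $\varepsilon:=2^{-r}(1-e^{-\eta})\le\eta$. As \eqref{eq:D} fails, there is a finitely supported $u$ on $p\N$ with $\|u\|_g=1$ and
\[
\|\delta_{s+pt}*u^{*m}\|_f\le\varepsilon e^{\varepsilon t}\qquad(m\ge1,\ t\ge0).
\]
In particular $|u|\le\varepsilon\le2^{-r}$. Set $d_r:=d_{r-1}+u/4$. By \eqref{eq:res},
\[
\|\delta_s*(R(d_r)-R(d_{r-1}))\|_f\le\sum_{m\ge1}4^{-m}\sum_{t\ge0}2^{m+1}e^{-2\eta t}\,\varepsilon e^{\eta t}=2^{1-r}.
\]
The limit $d:=\lim d_r$ has $|d|\le1/4$. By monotone convergence, $\|\delta_s*R(d)\|_f\le f(s)+2$, whereas $\|d\|_g\ge\|d_r\|_g=r/4$ for every $r$.
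\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:two}(1) and (2)]
Let $s\ge1$, and let $a$ and $u\ne0$ be as in Lemma~\ref{lem:sand}. We may rescale $u$ so that $|u|=1-|a|$. The chain with
\[
a_{ii}=a,\qquad a_{ij}=u(\cdot+s),\qquad a_{ji}=\delta_s,\qquad a_{jj}=0
\]
satisfies $F_{ii}=a+u$ and $F_{jj}=\delta_s*F_{ij}=u*R(a)$. In particular, $\E f(T_{ii})<\infty$.

If $(f,g)\in\cG_2$, then $\|u*R(a)\|_g<\infty$, and Lemma~\ref{lem:sand} gives (S$_0$). If $(f,g)\in\cH_2$, define $g_s(n):=g(n-s)$ for $n>s$ and $g_s(n):=1$ otherwise. Then $\|u*R(a)\|_{g_s}=\E g(T_{ij})<\infty$. Lemma~\ref{lem:sand}, applied to $(f,g_s)$, gives (S$_s$). As $\cH_2\subseteq\cG_2$, this proves (1).

Finally, suppose that (D) fails, and take $s$ and $d$ from Lemma~\ref{lem:Dnec}. The chain with
\[
a_{ii}=0,\qquad a_{ij}=\delta_{s-1},\qquad a_{ji}=(1-|d|)\delta_1,\qquad a_{jj}=d
\]
has $F_{ii}=(1-|d|)\,\delta_s*R(d)$ and $F_{jj}\ge d$. Hence $(f,g)\notin\cG_2$.
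\end{proof}

\begin{proof}[Proof of $(b)\Rightarrow(c)$ in Theorem~\ref{thm:one}]
By (S$_0$), there is an admissible $h$ with $f\lesssim h\lesssim f$. This gives (i) and (ii). Moreover $h\in\cG$, so $(h,h)$ satisfies (D). Take $s=2$, $p=1$ and $X_1\equiv n$. Since
\[
\frac{h(2+t+mn)}{h(n)^m}\le h(t)\,h(1)\,\frac{h(n+1)}{h(n)}\qquad\text{and}\qquad\sup_te^{-\varepsilon t}h(t)<\infty,
\]
the ratio $h(n+1)/h(n)$ is bounded away from $0$. This is (iii). Since $(a)\Rightarrow(b)$ is trivial, Theorem~\ref{thm:one} is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(3)]
If $g\lesssim h\lesssim f$ with $h\in\cG=\cH$, then $(f,g)\in\cH_2\subseteq\cG_2$ by definition. Conversely, let $(f,g)\in\cG_2$ and take $h$ from (S$_0$). Depending on whether $g$ or $f$ satisfies (iii) with constant $K$, put
\[
\tilde h(n):=\inf_{m\ge n}K^{m-n}h(m)\qquad\text{or}\qquad\tilde h(n):=\max_{0\le m\le n}K^{m-n}h(m).
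\]
In both cases $\tilde h$ is a submultiplicative weight, and $\tilde h(n)\le K\tilde h(n+1)$. It is subexponential because $\tilde h(n)\le\max_{m\le n}h(m)$. Thus $\tilde h\in\cG$. Iterating (iii) gives $g\lesssim\tilde h\le h$ in the first case, and $h\le\tilde h\lesssim f$ in the second.
\end{proof}

We close the section with the two examples announced in the introduction. Let $\sigma(n)$ be the binary digit sum of $n$. It is subadditive and at most $\log_2(n+1)$, so $2^\sigma$ is admissible.

\begin{example}\label{ex:one}
The weight $2^\sigma$ violates (iii) along $n=2^m-1$, so it is not in $\cG$. In contrast, let $\varphi(n):=\sum_{k\ge1}\operatorname{dist}(2^{-k}n,\mathbb Z)$. This function is subadditive, $\varphi(n)=O(\log(n+1))$, and $|\varphi(n+1)-\varphi(n)|\le1$. Hence $e^\varphi\in\cG$. It is far from monotone: $\varphi(2^m)=1$, while $\varphi((4^m-1)/3)\ge m/2$ because each of the first $2m$ terms is at least $1/4$.
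\end{example}

\begin{example}\label{ex:two}
Let $g:=2^\sigma$. Let $f(n):=2$ if $n$ is a power of $2$, and $f(n):=e^{n^2}$ otherwise. Then (S$_0$) holds with $h=g$. Condition (D) holds with $\varepsilon=1$, since the terms with $m=1$ are unbounded in $t$. So $(f,g)\in\cG_2$. However, (S$_1$) would imply $g\lesssim f(\cdot+1)$, which fails along $n=2^m-1$. So $(f,g)\notin\cH_2$, and no element of $\cG$ lies between $g$ and $f$.
\end{example}

\section{Proof of $(c)\Rightarrow(a)$ in Theorem \ref{thm:rev}}\label{sec:revsuff}

We combine Lemma~\ref{lem:dom} with the classical spectral representation of return times in reversible chains (see \cite{KM59,Kei79}). We first recall this representation in the form that we need.

\begin{lemma}\label{lem:spec}
Consider a reversible chain with $\E f(T_{ii})<\infty$, and let $b=(F_{ii}+a)/2$ be as in Lemma~\ref{lem:dom}. There is a finite measure $\nu$ on $[0,1)$ with $\int\fe\,d\nu<\infty$ and
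\[
b(n)\le\int x^{n-2}\,\nu(dx)\qquad\text{for all }n\ge2 .
\]
\end{lemma}

\begin{proof}
Let $D$ be a set of states containing $i$. The transition matrix restricted to the complement of $D$ is a self-adjoint contraction $P_D$ on $\ell^2(D^c,\pi)$. The vector $v(y):=p_{yi}$ lies in this space, since $\sum_y\pi_yp_{yi}^2\le\pi_i$. For $n\ge2$, the probability of going from $i$ to $i$ in $n$ steps while avoiding $D$ in between is $\pi_i^{-1}\langle v,P_D^{n-2}v\rangle$.

Apply the spectral theorem with $D=\{i\}$ and, if $\ell\ne i$, also with $D=\{i,\ell\}$. (For $\ell=i$ we have $a=0$.) This gives a finite measure $\mu$ on $[-1,1]$ with $b(n)=\int\lambda^{n-2}\mu(d\lambda)$ for $n\ge2$. It has no mass at $\pm1$, because $b(2m)\to0$. Let $\nu$ be its image under $\lambda\mapsto|\lambda|$. The asserted bound holds, with equality for even $n$. Therefore $\int\fe\,d\nu\le|\nu|+\|b\|_f<\infty$.
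\end{proof}

\begin{proof}[Proof of $(c)\Rightarrow(a)$ in Theorem~\ref{thm:rev}]
By Lemma~\ref{lem:dom}, it suffices to show that $\sum_ng(n)R(b)(n+s)<\infty$, with $b$ and $\nu$ as above. Put $B:=2/(1-|b|)$, and choose $x_0\in[1/2,1)$ such that
\[
\kappa:=4BK\int_{(x_0,1)}\fe\,d\nu<1 .
\]
With $\gamma_x(n):=x^n$ for $n\ge0$, let
\[
b'':=4\int_{(x_0,1)}\gamma_x\,\nu(dx),\qquad b':=(b-b'')^+ .
\]
Then $b\le b'+b''$, $|b'|\le|b|$, and $b'(n)\le|\nu|x_0^{n-2}$ for $n\ge2$. Hence there is $\theta_0\in(0,1)$ with $\sum_nb'(n)\theta_0^{-n}\le(1+|b|)/2$. For $Q:=R(b')$ this gives $\sum_nQ(n)\theta_0^{-n}\le B$.

Write $\theta(x):=x+1/(K\fe(x))$. Let $m\ge1$, and let $x_1,\dots,x_m\in(x_0,1)$ be points where $\fe$ is finite, labelled so that $\theta(x_1)$ is the largest of the $\theta(x_q)$. Put $\vartheta:=\max\{\theta_0,\theta(x_1)\}$. Then
\[
\sup_n\gamma_{x_1}(n)\vartheta^{-n}\le1,\qquad\sum_n\gamma_{x_q}(n)\vartheta^{-n}=\frac{\vartheta}{\vartheta-x_q}\le K\fe(x_q)\quad(2\le q\le m).
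\]
Consequently, $W:=Q^{*(m+1)}*\gamma_{x_1}*\dots*\gamma_{x_m}$ satisfies
\[
W(n)\le\vartheta^nB^{m+1}\prod_{q=2}^mK\fe(x_q).
\]
By \eqref{eq:R}, $\hat g(\vartheta)\le\hat g(\theta_0)K\fe(x_1)$, and so
\[
\sum_ng(n)W(n+s)\le\hat g(\theta_0)B^{m+1}\prod_{q=1}^mK\fe(x_q).
\]
This bound is symmetric in the $x_q$. It also holds for $m=0$, since $Q(n)\le B\theta_0^n$. Integrating over $x_1,\dots,x_m$ and using \eqref{eq:res}, we obtain
\[
\sum_ng(n)R(b)(n+s)\le B\hat g(\theta_0)\sum_{m\ge0}\kappa^m<\infty .\qedhere
\]
\end{proof}

\section{Proof of $(b)\Rightarrow(c)$ in Theorem \ref{thm:rev}}\label{sec:revnec}

For a finite measure $\nu$ on $[1/2,1)$, define a measure $a_\nu$ on $2\N$ by $a_\nu(2m):=\int x^{2m}\nu(dx)$. Note that $\|a_\nu\|_f\le\int\fe\,d\nu$. The following lemma is an instance of the correspondence between birth-and-death chains and orthogonal polynomials \cite{KM59}.

\begin{lemma}\label{lem:bd}
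Let $q\ge0$ and $\rho:=1-q-|a_\nu|>0$. There is a recurrent birth-and-death chain with
\[
F_{11}=q\delta_1+a_\nu+\rho\delta_2,\qquad F_{00}=\rho\,\delta_2*R(q\delta_1+a_\nu).
\]
\end{lemma}

\begin{proof}
Put $p_{01}=1$, $p_{10}=\rho$, $p_{11}=q$ and $p_{12}=|a_\nu|$. If $\nu=0$, we are done. Otherwise it remains to arrange that $\P(T_{21}=n+1)=a_\nu(n+2)/|a_\nu|$ for all $n\ge0$.

Let $\mu$ be the symmetric measure on $(-1,1)$ whose image under $\lambda\mapsto|\lambda|$ is $x^2\nu(dx)/|a_\nu|$. Let $J$ be the matrix of multiplication by $\lambda$ in the basis of orthonormal polynomials of $\mu$, indexed by $\{2,3,\dots\}$ or a finite initial segment of this set. It is tridiagonal, with zero diagonal and positive entries next to the diagonal, and
\[
|\mu|\,(J^n)_{22}=\int\lambda^n\mu(d\lambda)=a_\nu(n+2)/|a_\nu| .
\]
Let $u(y):=|\mu|\sum_{n\ge0}(J^n)_{y2}$. Then $u(2)=1$. Every $u(y)$ is positive, and it is finite because $(J^{y-2})_{2y}(J^n)_{y2}\le(J^{n+y-2})_{22}$. Moreover, $u=Ju+|\mu|\mathbf 1_{\{2\}}$. Hence
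\[
p_{21}:=|\mu|,\qquad p_{yz}:=J_{yz}u(z)/u(y)\quad(y,z\ge2)
\]
are transition probabilities. They give $\P(T_{21}=n+1)=|\mu|(J^n)_{22}$, as required. These probabilities sum to $1$, so the chain is recurrent.
\end{proof}

\begin{proof}[Proof of $(b)\Rightarrow(c)$ in Theorem~\ref{thm:rev}]
Taking $\nu=0$ and all $q<1$ in Lemma~\ref{lem:bd} shows that $\hat g$ is finite on $[0,1)$. Taking $q=1/2$ shows that
\[
\Psi(\nu):=\|\delta_2*R(\tfrac12\delta_1+a_\nu)\|_g
\]
is finite whenever $\int\fe\,d\nu\le1/4$. This functional is non-decreasing in $\nu$. By the argument used for \eqref{eq:unif}, there are $r\in(0,1/4]$ and $M$ such that $\Psi(\nu)\le M$ whenever $\int\fe\,d\nu\le r$.

Fix $x\in[1/2,1)$ with $\fe(x)<\infty$. Let $\nu$ be the point mass of size $w:=r/\fe(x)$ at $x$, and let $y:=x\sqrt{1+w}$. Then $y\ge x+w/6$, and $y<1$ because $|a_\nu|=wx^2/(1-x^2)<1$. The generating function of $R(a_\nu)$ is $(1-x^2z^2)/(1-y^2z^2)$, whence
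\[
R(a_\nu)(2m)\ge\frac w{1+w}\,y^{2m}\qquad(m\ge0).
\]
Since $R(\frac12\delta_1+a_\nu)\ge(\delta_0+\frac12\delta_1)*R(a_\nu)$, it follows that $R(\frac12\delta_1+a_\nu)(n)\ge wy^n/4$ for all $n\ge0$. Thus $M\ge\frac w4(\hat g(y)-1-g(1))$, and therefore
\[
\hat g\Big(x+\frac r{6\fe(x)}\Big)\le\hat g(y)\le\Big(1+g(1)+\frac{4M}r\Big)\fe(x).
\]
This proves \eqref{eq:R} on $[1/2,1)$ for all large $K$. On $[0,1/2)$ it holds as soon as $K\ge\max\{4,\hat g(3/4)\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Assume (c) with $g=f$. Then $\hat f\le K\fe$. By convexity, the left-hand side of \eqref{eq:R} is at least $\hat f'(x)/(K\fe(x))$. Hence $\hat f'\le K^2\hat f^2$, which means that $1/\hat f$ is Lipschitz.

Conversely, let $\hat f\le A\fe$, and let $1/\hat f$ have Lipschitz constant $L$. For $K\ge\max\{4,2A,2AL\}$,
\[
\frac1{\hat f\big(x+1/(K\fe(x))\big)}\ge\frac1{A\fe(x)}-\frac L{K\fe(x)}\ge\frac1{K\fe(x)} ,
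\]
which is \eqref{eq:R}. Finally, if $f$ is non-decreasing, then $\hat f\le3\fe$ on $[1/2,1)$ and $\hat f\le\hat f(1/2)\fe$ on $[0,1/2]$.
\end{proof}

\begin{example}\label{ex:rev}
Let $f$ be a non-decreasing weight with $\log n\lesssim f(n)\lesssim n^\beta$ for some $\beta>0$. Put $t:=1-x$ and $N:=(2\beta+4)t^{-1}\log(1/t)$. As $t\downarrow0$, we have $N\lesssim\hat f(x)$ and
\[
x\hat f'(x)\le N\hat f(x)+Ce^{-tN/2}\sum_nn^{\beta+1}e^{-tn/2}=N\hat f(x)+O(1).
\]
So $\hat f'\lesssim\hat f^2$, and Corollary~\ref{cor} applies. For instance, it applies to $f(n)=\min\{2^{2^r}:r\ge0,\ 2^{2^r}\ge n\}$. This weight is not in $\cG$, because $f(n+1)/f(n)$ is unbounded.

The lower bound $\log n$ cannot be replaced by any non-decreasing weight $\psi(n)=o(\log n)$. To see this, we choose integers $N_1<N_2<\cdots$ inductively. Put $L_r:=(\log N_r)/r$, and define $x_r$ by $N_rx_r^{N_r}=L_r$. For fixed $r$ and $N_r\to\infty$, we have $1-x_r\sim(\log N_r)/N_r$ and $(1-x_r)\hat\psi(x_r)=o(\log N_r)$. So we can achieve
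\[
N_r(1-x_r)\ge\tfrac12\log N_r,\qquad(1-x_r)\hat\psi(x_r)+\sum_{q<r}N_q\le L_r,
\]
as well as $N_rx_q^{N_r}\le2^{-r}$ for all $q<r$. The weight $f(n):=\psi(n)+\sum_{r:N_r\le n}N_r$ is non-decreasing and satisfies $\psi(n)\le f(n)\lesssim n$. But
\[
(1-x_r)\hat f(x_r)\le2L_r+1\le3L_r,\qquad(1-x_r)\hat f'(x_r)\ge N_rL_r .
\]
Hence $\hat f'(x_r)/\hat f(x_r)^2\ge r/18$, and $1/\hat f$ is not Lipschitz.
\end{example}

\begin{thebibliography}{ADOS11}

\bibitem[ADOS11]{ADOS} F.~Aurzada, H.~D\"oring, M.~Ortgiese, and M.~Scheutzow. Moments of recurrence times for Markov chains. \emph{Electron. Commun. Probab.} 16 (2011), 296--303. arXiv:1104.1884.

\bibitem[Chu54]{C54} K.~L. Chung. Contributions to the theory of Markov chains.~II. \emph{Trans. Amer. Math. Soc.} 76 (1954), 397--419.

\bibitem[Chu67]{C67} K.~L. Chung. \emph{Markov Chains with Stationary Transition Probabilities}. 2nd ed., Springer, 1967.

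\bibitem[GRS64]{GRS} I.~Gelfand, D.~Raikov, and G.~Shilov. \emph{Commutative Normed Rings}. Chelsea, 1964.

\bibitem[Gr\"o06]{G06} K.~Gr\"ochenig. Weight functions in time-frequency analysis. arXiv:math/0611174, 2006.

\bibitem[HR53]{HR53} J.~L. Hodges, Jr. and M.~Rosenblatt. Recurrence-time moments in random walks. \emph{Pacific J. Math.} 3 (1953), 127--136.

\bibitem[Kei79]{Kei79} J.~Keilson. \emph{Markov Chain Models -- Rarity and Exponentiality}. Springer, 1979.

\bibitem[KM59]{KM59} S.~Karlin and J.~McGregor. Random walks. \emph{Illinois J. Math.} 3 (1959), 66--81.

\bibitem[Kol36]{K36} A.~Kolmogoroff. Anfangsgr\"unde der Theorie der Markoffschen Ketten mit unendlich vielen m\"oglichen Zust\"anden. \emph{Mat. Sbornik N.S.} 1 (1936), 607--610.

\bibitem[Sat99]{Sato} K.~Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem[YK39]{YK39} K.~Yosida and S.~Kakutani. Markoff process with an enumerable infinite number of possible states. \emph{Japan. J. Math.} 16 (1939), 47--55.

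\end{thebibliography}

\end{document}
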